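# The growth of the degree of the theta map in genus 2

Claude

*Autonomous unpublished manuscript*

A general vector bundle of rank $r$ and trivial determinant on a curve of genus 2 has a *theta divisor*, which is a curve in the Jacobian. The bundles and the divisors both depend on $r^2-1$ parameters, and Beauville [1] proved that a general divisor comes from finitely many bundles. It is then natural to ask how many.

The published answers stop at rank 4. The number is 1 in rank 2, by Narasimhan–Ramanan [16]; 2 in rank 3, by Ortega [17]; and 30 in rank 4, by Pauly [18]. Brivio–Verra [4] interpret the bundles being counted in terms of a Brill–Noether locus. In arbitrary rank Beauville gave the lower bound $2^{[r/3]}$, remarking that he expected the true value to be much higher [1, Remark 2.3]. The difficulty is that from rank 4 onward there are bundles with no theta divisor, found by Raynaud [20]. The relevant intersection number is therefore only an upper bound.

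We show here that the number is $r^{\,r^2(1+o(1))}$ for every curve of genus 2. We do not find its exact value. Indeed, we also show that in each rank $r\ge5$ the exact value depends on the curve.

*Outline of the paper.* Section 1 states the results, and §2 records how the number of solutions of a polynomial system behaves under specialization. In §3 the curve is degenerated to a cusp, which turns the question into an inverse spectral problem for two matrices. Sections 4 and 5 count the solutions of two auxiliary systems. The first has no solutions at infinity, and this is the source of the large degree. Section 6 finds many independent copies of the second inside the inverse spectral problem. The estimates are assembled in §7. Section 8, which is independent of §§3–7, treats the dependence on the curve.

*Notation and conventions.* The ground field is $\mathbb C$, and $C$ is a smooth projective curve of genus 2 with Jacobian $J$. We take $r\geq 2$ and put $N=r^2-1$. A scalar added to a matrix stands for that multiple of the identity. All implied constants are absolute.

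## 1. Statement of results

Let $M_r$ be the moduli space of semistable bundles on $C$ of rank $r$ and trivial determinant. Let $\Theta\subset\operatorname{Pic}^1C$ be the canonical theta divisor. For $E\in M_r$, the locus
$$D_E=\{\xi\in\operatorname{Pic}^1C \mid H^0(E\otimes\xi)\neq0\}$$
is either all of $\operatorname{Pic}^1C$ or, with its determinantal structure, a member of $|r\Theta|\cong\mathbb P^N$. This defines the *theta map*
$$\theta: M_r\dashrightarrow|r\Theta|.$$
It is the map given by the sections of the ample generator $\mathcal L$ of $\operatorname{Pic}M_r$ [3], and it is dominant and generically finite [1, Theorem A]. Write $d_r(C)$ for its degree. Our main result is the following.

**(1.1) Theorem.** *For every curve $C$ of genus 2, as $r\to\infty$,*
$$r^2\log r-r^2\log\log r-O(r^2)\ \le\ \log d_r(C)\ \le\ r^2\log r+O(r^2).$$
*In particular $\log d_r(C)\sim r^2\log r$.*

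The upper bound comes from the volume of $M_r$. The substance is in the lower bound, which follows from an explicit inequality. Put
$$\mu_\ell=\prod_{m=1}^{\ell}m^{2(\ell-m)+1}=\ell!\prod_{m<\ell}(m!)^2 .$$

**(1.2) Theorem.** *For every $C$ and all $k,\ell\ge2$,*
$$d_{k\ell+1}(C)\ \ge\ \mu_\ell^{\,k(k-1)}.$$

The last result shows that the sequence $1,2,30$ has no continuation valid for all curves.

**(1.3) Theorem.** *The degree $d_r(C)$ is independent of $C$ if and only if $r\le4$.*

We do not know whether the term $r^2\log\log r$ in (1.1) can be removed.

## 2. Counting solutions by specialization

The *degree* of a polynomial map between affine spaces of the same dimension will mean the number of points in a general fiber. It is zero if the map is not dominant. Call a point *nondegenerate* if the derivative is invertible there. All points of a general fiber are nondegenerate.

**(2.1) Lemma.**

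(a) *If $\Phi_\varepsilon:\mathbb C^n\to\mathbb C^n$ is a polynomial map with coefficients holomorphic in $\varepsilon$, then $\deg\Phi_\varepsilon\ge\deg\Phi_0$ for small $\varepsilon$.*

(b) *If the components $\Phi_j$ of $\Phi$ have degree at most $n_j$, and $\Psi_j$ is the homogeneous part of $\Phi_j$ of degree $n_j$, then $\deg\Phi\ge\deg\Psi$.*

(c) *If $\Phi(u,v)=(\Phi'(u),\Phi''(u,v))$, where $u$ and $\Phi'$ have the same number of components, then $\deg\Phi=\deg\Phi'\cdot\deg\Phi''(u,\cdot)$ for general $u$.*

*Proof.* By the implicit function theorem, nondegenerate points of a fiber persist when the map and the target point are perturbed. This gives (a). For (b), apply (a) to the map with components $\varepsilon^{n_j}\Phi_j(u/\varepsilon)$. For (c), note that a general fiber of $\Phi'$ avoids any given proper subvariety. $\square$

## 3. Reduction to a problem about two matrices

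For $r\times r$ matrices $X$ and $Y$, set
$$F_{X,Y}(z,w)=\det(w-z^2X-zX^2-Y).$$
Fix a diagonal $X$ with distinct entries, and fix the diagonal of $Y$. Require the off-diagonal entries in the first row of $Y$ to equal 1. The remaining entries of $Y$ range over an affine space $\mathcal Y$ of dimension $(r-1)^2$.

Give $z$ weight 1 and $w$ weight 2, and let $V$ be the space of polynomials of weight at most $2r-4$. It too has dimension $(r-1)^2$. Let $h_1,\dots,h_r$ be the diagonal entries of $w-z^2X-zX^2-Y$. Every term of the determinant other than $h_1\cdots h_r$ omits at least two of them, so $Y\mapsto F_{X,Y}$ is a map
$$\Phi:\mathcal Y\longrightarrow h_1\cdots h_r+V .$$

**(3.1) Proposition.** *For every $C$, and every choice of $X$ and of the diagonal of $Y$ as above, $d_r(C)\ge\deg\Phi$.*

This is a higher-rank form of the familiar degeneration of a theta function to a Schur polynomial; compare Segal–Wilson [21] and Buchstaber–Enolskii–Leykin [5].

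*Proof.* Write $C$ as $y^2=x^5+c_1x^4+\dots+c_5$, with one point $\infty$ added. Let $C_t$ be the curve
$$y^2=x^5+c_1t\,x^4+\dots+c_5t^5 .$$
Then $C_t\cong C$ for $t\neq0$, while $C_0$ is rational with a cusp. For small $t$, the region $|x|>1$ together with $\infty$ is a disc $|s|>1$, where $x=s^2$. On $C_0$, the functions on the region $|x|<4$ are the holomorphic functions of $s$ with no term in $s$ or $s^3$.

Define a bundle $E_t(X,Y)$ on $C_t$ by gluing trivial bundles on these two regions. A section is a pair $(v_{\rm in},v_{\rm out})$ with $v_{\rm in}=\gamma\, v_{\rm out}$, where
$$\gamma=\exp\!\big(s^3(\tfrac13X^3-Y)\big)\,\exp(sX).$$
Its determinant depends only on $\operatorname{tr}X$ and $\operatorname{tr}(\frac13X^3-Y)$. Let $\xi_t(z,w)$ be the tensor product of $\mathcal O(\infty)$ with the line bundle glued by $\exp(sz+s^3(\frac13z^3+w))$. Then
$$E_t(X,Y)\otimes\xi_t(z,w)=E_t(X+z,\;Y+z^2X+zX^2-w)\otimes\mathcal O(\infty).$$

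We need two facts about the central fiber. First, $\gamma$ is invertible on the whole $s$-plane, so $E_0(X,Y)$ becomes trivial on the normalization. The cohomology of $E_0(X,Y)\otimes\mathcal O(\infty)$ is therefore computed, in families, by the linear map sending $v=v_0+v_1s$ to the coefficients of $s$ and $s^3$ in $\gamma v$. The first coefficient is $Xv_0+v_1$. When it vanishes, the second is $-Yv_0$. Consequently the determinant of cohomology of $E_0(X,Y)\otimes\xi_0(z,w)$ has canonical section $F_{X,Y}(z,w)$, up to a unit.

Second, a homomorphism $E_0(X,Y)\to E_0(X',Y')$ is a constant matrix $\kappa$ such that $\gamma'\kappa\gamma^{-1}$ has no term in $s$ or $s^3$. This says that $X'\kappa=\kappa X$ and $Y'\kappa=\kappa Y$.

Now suppose $d=\deg\Phi>0$. Let $u_1,\dots,u_d$ be the pairs $(X,Y)$ in a general fiber of $\Phi$, and let $F$ be their common polynomial. The off-diagonal entries of each $Y$ are nonzero, so each pair is irreducible. By the normalization of the first row, no two are conjugate. Hence there are no nonzero homomorphisms between distinct bundles $E_0(u_m)$.

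Enlarge $\mathcal Y$ to a manifold $\mathcal U$ by letting the diagonal matrix $X$ and the diagonal of $Y$ vary, keeping $\operatorname{tr}X$ and $\operatorname{tr}(\frac13X^3-Y)$ fixed. Its dimension is $(r-1)^2+2r-2=N$. A tangent vector to $\mathcal U$ at $u_m$ changes $F$ by
$$\sum_a\dot h_a\prod_{b\neq a}h_b\ +\ (\text{an element of }V),$$
where $\dot h_a$ is a polynomial in $z$.

On the curve $h_a=0$, parametrized by $z$, the product $\prod_{b\ne a}h_b$ has degree $2r-2$, whereas elements of $V$ have degree at most $2r-4$. So if the change in $F$ is zero, then every $\dot h_a$ is zero. The vector is then tangent to $\mathcal Y$, and it vanishes by nondegeneracy. Thus the derivative of $(X,Y)\mapsto F_{X,Y}$ at $u_m$ is injective. Its image $T$ contains $V$, and so is the same for all $m$.

The polynomial $F$ is monic of degree $r$ in $w$. It is squarefree, since its part of highest weight is. Elements of $T$ have smaller degree in $w$, so no nonzero one vanishes on the curve $F=0$. We may therefore choose points $n_1,\dots,n_N$ on this curve at which evaluation gives an isomorphism $T\to\mathbb C^N$. Choose also a point $n_0$ off the curve.

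Near each $(u_m,0)$, let $\tau_i(u,t)$ be the canonical section of the determinant of cohomology of $E_t(u)\otimes\xi_t(n_i)$, regarded as a holomorphic function. At $t=0$ the point $u_m$ is a nondegenerate solution of
$$\tau_1=\dots=\tau_N=0,\qquad\tau_0\neq0 .$$
Fix a small $t\ne0$. Each $u_m$ deforms to a nondegenerate solution $u_m'$ of the same conditions.

The bundles $E_t(u)$ all have one determinant, which becomes trivial after a fixed twist. Near $u'_m$ they have theta divisors, because $\tau_0\ne0$. The equations $\tau_i=0$ are pulled back from $N$ hyperplanes in $|r\Theta|$. By nondegeneracy these hyperplanes meet in a single point $D$, and $u\mapsto D_{E_t(u)}$ is a local isomorphism at each $u_m'$.

A general divisor near $D$ is therefore the theta divisor of $d$ bundles. They are pairwise non-isomorphic, by semicontinuity of $\operatorname{Hom}$. They are semistable because they have a theta divisor, and stable because that divisor is reduced and irreducible. So $d_r(C)\ge d$. $\square$

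## 4. Pencils with prescribed spectrum

For $\ell\times\ell$ matrices $Z$ and $A$, write
$$\det(t-Z-sA)=\sum_{m+n\le\ell}c_{m,n}(Z,A)\,t^{\ell-m-n}s^n .$$
Then $c_{m,n}$ is homogeneous of degree $m$ in $Z$ and degree $n$ in $A$. These are the argument-shift polynomials of Mishchenko–Fomenko [13]. Let
$$W_A=\{Z\mid c_{m,n}(Z,A)=0\text{ for all }m\ge1\}.$$
Equivalently, $Z\in W_A$ if $Z+sA$ has the same characteristic polynomial as $sA$ for all $s$. Thus $W_A$ is a cone of nilpotent matrices. Call a pair $(A_1,A_2)$ *good* if $W_{A_1}\cap W_{A_2}=\{0\}$.

**(4.1) Proposition.** *The good pairs form a nonempty Zariski open set, invariant under simultaneous conjugation. For a good pair, the $\ell^2$ polynomials*
$$c_{m,0}(Z)\quad(1\le m\le\ell),\qquad c_{m,n}(Z,A_\nu)\quad(m,n\ge1,\ m+n\le\ell,\ \nu=1,2)$$
*define a finite map $\mathfrak{gl}_\ell\to\mathbb C^{\ell^2}$ of degree $\mu_\ell$.*

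The use of Bézout's theorem here is in the spirit of Friedland's work on inverse eigenvalue problems [7]. It depends on the next lemma, whose proof adapts the isotropy of the global nilpotent cone, as in Laumon [12] and Ginzburg [10].

**(4.2) Lemma.** *If $A$ has distinct eigenvalues and $O$ is a nilpotent orbit, then $\dim(W_A\cap O)\le\frac12\dim O$.*

*Proof.* We show that each component $\Sigma$ of $W_A\cap O$ is isotropic for the Kirillov–Kostant form $\omega_O$. If $Z=hZ_0h^{-1}$ is a locally defined holomorphic map to $O$, the pull-back of $\omega_O$ is, with a suitable sign convention, $d\operatorname{tr}(Z\,dh\,h^{-1})$.

Let $\alpha_1,\dots,\alpha_\ell$ be the eigenvalues of $A$. For $Z\in\Sigma$ and $s\ne0$, the matrix $\phi=Z+sA$ has the distinct eigenvalues $s\alpha_i$. It therefore preserves a unique full flag on which they appear in this order. This defines a rational map from $\Sigma\times\mathbb P^1$ to the flag variety. Over the smooth locus of $\Sigma$ its indeterminacy has codimension at least 2. After replacing $\Sigma$ by a smooth dense open subset, we may thus suppose that it is a morphism.

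Locally on $\Sigma\times\mathbb C$, choose a holomorphic $g$ adapted to the flag. Then $g^{-1}\phi g$ is upper triangular with diagonal $(s\alpha_i)$. Put
$$\omega_s=d\operatorname{tr}(\phi\,dg\,g^{-1}),$$
where $d$ is taken along $\Sigma$. Replacing $g$ by $g\beta$, with $\beta$ upper triangular, adds the closed form $s\sum_i\alpha_i\,d\log\beta_{ii}$ to the trace. So $\omega_s$ is a well-defined 2-form on $\Sigma$, and it is an entire function of $s$.

For large $s$ we may take $g$ to be a holomorphic function of $Z/s$ which diagonalizes $A+Z/s$. Then $dg=O(s^{-1})$, and
$$\omega_s=-s\operatorname{tr}\big(\operatorname{diag}(\alpha_i)\;g^{-1}dg\wedge g^{-1}dg\big)=O(s^{-1}).$$
By Liouville's theorem, $\omega_s=0$ for all $s$.

At $s=0$, write $Z=hZ_0h^{-1}$ and $q=g^{-1}h$. The matrix $b=g^{-1}Zg=qZ_0q^{-1}$ lies in $O\cap\mathfrak n$, where $\mathfrak n$ is the space of strictly upper triangular matrices. We have
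$$\operatorname{tr}(Z\,dh\,h^{-1})=\operatorname{tr}(Z\,dg\,g^{-1})+\operatorname{tr}(b\,dq\,q^{-1}),$$
and hence $\omega_O|_\Sigma=\omega_0+b^*\omega_O$. But $O\cap\mathfrak n$ is Lagrangian in $O$ [6, Theorem 3.3.7], and every subvariety of it is isotropic [6, Proposition 1.3.30]. So $b^*\omega_O=0$, and $\omega_O|_\Sigma=0$. $\square$

*Proof of* (4.1). Invariance is clear. Openness follows by projectivizing the cones.

Let $A$ have distinct eigenvalues, and let $O\neq\{0\}$ be a nilpotent orbit. Since $O$ is homogeneous, Kleiman's theorem on general translates [11] and (4.2) show that
$$W_A\cap W_{gAg^{-1}}\cap O$$
is finite for general $g\in\mathrm{GL}_\ell$. It is stable under nonzero scalars and does not contain 0, so it is empty. There are finitely many nilpotent orbits, so $(A,gAg^{-1})$ is good for general $g$.

For a good pair, the listed homogeneous polynomials have no common zero but the origin. They therefore define a finite map, whose degree is the product of their degrees. Exactly $2(\ell-m)+1$ of them have degree $m$. $\square$

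## 5. A system of two determinants

Fix $\ell\times\ell$ matrices $A_\nu,B_\nu,R,R'$ and scalars $\kappa_\nu$, for $\nu=1,2$. For unknown $\ell\times\ell$ matrices $S$ and $T$, expand
$$\det\begin{pmatrix}u-A_\nu&-(S+\kappa_\nu R)\\-(T+\kappa_\nu R')&v-B_\nu\end{pmatrix}=\sum_{a,b=0}^{\ell}G^\nu_{a,b}(S,T)\,u^{\ell-a}v^{\ell-b}.$$

**(5.1) Proposition.** *Suppose that $(A_1,A_2)$ and $(B_1,B_2)$ are good, that $R'\neq0$, and that $\kappa_1\ne\kappa_2$. Then the $2\ell^2$ polynomials $G^\nu_{a,b}$ with $a,b\ge1$ define a map of degree at least $\mu_\ell^2$.*

*Proof.* Each term of $G^\nu_{a,b}$ takes the same number $m$ of entries from each off-diagonal block. It takes $a-m$ entries from $A_\nu$ and $b-m$ from $B_\nu$. So $G^\nu_{a,b}$ has degree at most $2\min(a,b)$ in $(S,T)$.

If $a\ge b$, its part of degree $2b$ involves none of $B_\nu,R,R'$. It can therefore be read off from
$$\det\begin{pmatrix}u-A_\nu&-S\\-T&v\end{pmatrix}=\det(uv-ST-vA_\nu),$$
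and it equals $c_{b,a-b}(ST,A_\nu)$. Symmetrically, if $b\ge a$, the part of degree $2a$ is $c_{a,b-a}(TS,B_\nu)$.

For $a=b$ the two values of $\nu$ give the same leading part, so replace $G^2_{a,a}$ by $(G^2_{a,a}-G^1_{a,a})/(\kappa_2-\kappa_1)$. This has degree at most $2a-1$, and its part of that degree is
$$\delta_a=\frac{d}{d\kappa}\Big|_{\kappa=0}c_{a,0}\big((S+\kappa R)(T+\kappa R')\big).$$
By (2.1)(b), it suffices to bound the degree of the map $\Psi$ given by these leading parts.

Let $\mathcal W$ be the variety of pairs $(Z,Z')$ having the same characteristic polynomial, with distinct nonzero roots. It is irreducible of dimension $2\ell^2-\ell$. On a dense open set, $\Psi$ factors as
$$(S,T)\longmapsto(ST,\,TS,\,\delta)\in\mathcal W\times\mathbb C^\ell\xrightarrow{\ \pi\times\mathrm{id}\ }\mathbb C^{2\ell^2}.$$
Here $\pi$ records the polynomials of (4.1) for $(Z;A_1,A_2)$ and for $(Z';B_1,B_2)$, the common ones $c_{m,0}$ being listed once. A general fiber of $\pi$ is a product of general fibers of the two maps in (4.1). So $\pi$ has degree $\mu_\ell^2$, and it remains to see that the first arrow is dominant.

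Let $(Z,Z')\in\mathcal W$ be general. Let $z_m$ be the eigenvalues, and let $e_m$ and $e_m'$ be corresponding eigenbases. The solutions of $ST=Z$, $TS=Z'$ are given by
$$Se'_m=t_me_m,\qquad Te_m=(z_m/t_m)\,e_m',\qquad t\in(\mathbb C^\times)^\ell .$$
Since the $z_m$ are distinct, $\delta$ is an invertible linear function of the first-order variations of the eigenvalues of $(S+\kappa R)(T+\kappa R')$. These variations are
$$\dot z_m=\frac{z_m}{t_m}\,e_m^*(Re_m')+t_m\,e_m'^*(R'e_m).$$
The two eigenbases are general and $R'\ne0$, so the coefficient of $t_m$ is nonzero. Each $\dot z_m$ is thus a nonconstant function of $t_m$ alone, and dominance follows. $\square$

## 6. Clustering the eigenvalues

We now prove (1.2). Let $r=k\ell+1$. By (3.1) it is enough to choose $X$ and the diagonal of $Y$ so that $\deg\Phi\ge\mu_\ell^{k(k-1)}$. The eigenvalues of $X$ will consist of one isolated value and $k$ tight clusters of size $\ell$. Each pair of clusters will contribute a copy of (5.1).

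Choose distinct numbers $a_0,\dots,a_k$ and general numbers $b_0,\dots,b_k$. Put
$$f_i=w-a_iz^2-a_i^2z-b_i,\qquad\zeta_i=z^2+2a_iz,$$
and let $\Gamma_i$ be the curve $f_i=0$, parametrized by $z$. On $\Gamma_i$ we have
$$f_j=(a_i-a_j)\big(z^2+(a_i+a_j)z\big)+b_i-b_j. \tag{6.1}$$
So any two of these curves meet transversally in two points, and no three are concurrent.

For small $\varepsilon\neq0$, take
$$X=\operatorname{diag}(a_0,\ a_1+\varepsilon X_1,\ \dots,\ a_k+\varepsilon X_k),\qquad 
Y=\begin{pmatrix}b_0&\mathbf 1^{\mathsf T}\\ \varepsilon p&\operatorname{diag}(b_1,\dots,b_k)+\varepsilon U\end{pmatrix}.$$
Here the $X_i$ are general diagonal $\ell\times\ell$ matrices, and $\mathbf 1$ denotes a column of ones. The matrix $U$ has $\ell\times\ell$ blocks $U_{ij}$, and its diagonal entries are fixed and general. The *unknowns* are the column $p=(p_1,\dots,p_k)$, with $p_i\in\mathbb C^\ell$, and the off-diagonal entries of $U$. They are coordinates on $\mathcal Y$.

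Eliminating the first row and column gives
$$F_{X,Y}=f_0\,\det\big(\operatorname{diag}(f_i)-\varepsilon H-\varepsilon^2z\operatorname{diag}(X_i^2)\big), \tag{6.2}$$
where $i$ runs from 1 to $k$, and
$$H=\operatorname{diag}(\zeta_iX_i)+U+p\,\mathbf 1^{\mathsf T}/f_0 .$$

Call a polynomial in the unknowns a *limit* if it is the value at $\varepsilon=0$ of a holomorphic family $\lambda_\varepsilon(F_{X,Y})$, where $\lambda_\varepsilon$ is a linear functional for each $\varepsilon\ne0$. The limits form a vector space.

Suppose that $(r-1)^2$ limits define a map of degree $d>0$. By (2.1)(a), for small $\varepsilon\neq0$ the composite of $\Phi$ with some linear map has degree at least $d$. That linear map is then an isomorphism on $h_1\cdots h_r+V$, so $\deg\Phi\ge d$. The next two lemmas supply the limits we need.

**(6.3) Lemma.** *For each $i\geq1$ there are $\ell^2$ limits which involve only the $\ell^2$ unknowns in $p_i$ and $U_{ii}$, and which define a dominant map.*

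*Proof.* Take a general point $(z,w)\in\Gamma_i$ and evaluate (6.2) at $(z,w+\varepsilon\tau)$, where $f_i=\varepsilon\tau$. Divide the $i$th block of rows by $\varepsilon$ and let $\varepsilon\to0$. The matrix becomes block triangular. Hence
$$\det(\tau-H_{ii})=P(\tau,\zeta_i)-Q(\tau,\zeta_i)/f_0$$
is a limit, where
$$P(\tau,\zeta)=\det(\tau-\zeta X_i-U_{ii}),\qquad Q(\tau,\zeta)=\mathbf 1^{\mathsf T}\operatorname{adj}(\tau-\zeta X_i-U_{ii})\,p_i .$$

The points of $\Gamma_i$ with parameters $z$ and $-2a_i-z$ have the same $\zeta_i$. By (6.1) they have different values of $f_0$, since $a_0\ne a_i$. So the general values of $P$ and of $Q$ are separately limits, and therefore so are their coefficients.

Write $\tau-\zeta X_i-U_{ii}=\operatorname{diag}(l_1,\dots,l_\ell)-K$, with $K$ zero on the diagonal. The $l_a$ define general lines in the $(\tau,\zeta)$-plane. Let $\Pi_a$ be the product of all of them but $l_a$, and $\Pi_{ab}$ the product of all but $l_a$ and $l_b$. The $\Pi_{ab}$ with $a<b$ form a basis for the polynomials of degree at most $\ell-2$. Together with the $\Pi_a$ they form a basis for those of degree at most $\ell-1$. We have
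$$P-l_1\cdots l_\ell=-\sum_{a<b}K_{ab}K_{ba}\,\Pi_{ab}+O(K^3),$$
$$Q=\sum_ap_{ia}\,\Pi_a+\sum_{a<b}(K_{ab}p_{ib}+K_{ba}p_{ia})\,\Pi_{ab}+O(K^2),$$
and the error terms have degree at most $\ell-2$ in $(\tau,\zeta)$.

Take as limits the $\ell^2$ coordinates of these two polynomials in the stated bases. Their lowest-order parts in $K$ are, up to sign,
$$p_{ia},\qquad K_{ab}p_{ib}+K_{ba}p_{ia},\qquad K_{ab}K_{ba}.$$
These define a dominant map. Rescaling $K$ and applying (2.1)(a) finishes the proof. $\square$

**(6.4) Lemma.** *For $1\le i<j\le k$ there are $2\ell^2$ limits which involve only $U_{ij},U_{ji}$ and $p_i,p_j,U_{ii},U_{jj}$. For general values of the last four, they define a map of degree at least $\mu_\ell^2$ in $(U_{ij},U_{ji})$.*

*Proof.* Let $n_1,n_2$ be the two points of $\Gamma_i\cap\Gamma_j$. Evaluate (6.2) at the point near $n_\nu$ where $f_i=\varepsilon u$ and $f_j=\varepsilon v$. Divide the $i$th and $j$th blocks of rows by $\varepsilon$ and let $\varepsilon\to0$. This shows that the coefficients of
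$$\det\begin{pmatrix}u-H_{ii}(n_\nu)&-H_{ij}(n_\nu)\\-H_{ji}(n_\nu)&v-H_{jj}(n_\nu)\end{pmatrix}$$
are limits. This is the determinant of §5, with
$$S=U_{ij},\quad T=U_{ji},\quad A_\nu=H_{ii}(n_\nu),\quad B_\nu=H_{jj}(n_\nu),$$
$$R=p_i\mathbf 1^{\mathsf T},\quad R'=p_j\mathbf 1^{\mathsf T},\quad\kappa_\nu=1/f_0(n_\nu).$$

We check the hypotheses of (5.1). Clearly $R'\ne0$. By (6.1) the $z$-coordinates of $n_1$ and $n_2$ satisfy $z_1+z_2=-a_i-a_j$. Hence
$$\zeta_i(n_1)-\zeta_i(n_2)=(z_1-z_2)(a_i-a_j)\neq0,$$
$$f_0(n_1)-f_0(n_2)=(z_1-z_2)(a_i-a_0)(a_0-a_j)\neq0 .$$
The second formula gives $\kappa_1\neq\kappa_2$.

The first shows that, when $p_i=0$ and $X_i$ and all entries of $U_{ii}$ vary, $(A_1,A_2)$ runs through all pairs with diagonal difference. By (4.1) one such pair is good. Goodness is an open condition, so $(A_1,A_2)$ is good for general $X_i,U_{ii},p_i$. The same applies to $(B_1,B_2)$. $\square$

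*Proof of* (1.2). The two lemmas provide $k\ell^2+k(k-1)\ell^2=(r-1)^2$ limits. Those of (6.3) define a dominant map in the unknowns $p_i,U_{ii}$. With these unknowns fixed at general values, those of (6.4) define a product of $k(k-1)/2$ maps, each of degree at least $\mu_\ell^2$. By (2.1)(c) the whole map has degree at least $\mu_\ell^{k(k-1)}$. The same is then true of $\Phi$ for small $\varepsilon\neq0$, and (3.1) applies. $\square$

## 7. Proof of the growth theorem

Comparison with an integral gives
$$\log\mu_\ell=\ell^2\log\ell-\tfrac32\ell^2+O(\ell\log\ell). \tag{7.1}$$

*Proof of* (1.1). Beauville shows that $d_{r+1}(C)\ge d_r(C)$ [1, Proposition 1.1 and Remark 2.3]. For large $r$, put $k=\lfloor\log r\rfloor$ and $\ell=\lfloor(r-1)/k\rfloor$, so that $r-k\le k\ell\le r-1$. Then (1.2) and (7.1) give
$$\log d_r(C)\ \ge\ \Big(1-\frac1k\Big)(k\ell)^2\big(\log\ell-O(1)\big)\ \ge\ r^2\log r-r^2\log\log r-O(r^2).$$

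For the upper bound, resolve the indeterminacy of $\theta$. The pull-back of $\mathcal L$ is nef, and is the sum of the nef class $\theta^*\mathcal O(1)$ and an effective divisor. Hence $d_r(C)\le\mathcal L^N$. Witten's volume formula [22], which is the leading term of the Verlinde formula [2], states in genus 2 that
$$\mathcal L^N=\frac{N!\;r^2}{(2\pi)^{r(r-1)}}\sum_{m_1,\dots,m_{r-1}\ge1}\ \prod_{1\le i\le j<r}(m_i+\dots+m_j)^{-2}.$$
(For $r=2,3,4$ this gives $1,2,46$, in agreement with [18].)

For $i<j$, bound $m_i+\dots+m_j$ below by $j-i+1$. The sum is then at most
$$(\pi^2/6)^{r-1}\prod_{m<r}(m!)^{-2}=(\pi^2/6)^{r-1}\,r!/\mu_r .$$
Stirling's formula and (7.1) now give
$$\log d_r(C)\le r^2\log r-(\log2\pi-\tfrac12)\,r^2+O(r\log r).\qquad\square$$

## 8. Dependence on the curve

For $r\le4$ the degree is $1$, $2$ or $30$ on every curve [16, 17, 18]. To prove (1.3) we therefore fix $r\ge5$. We will find a curve on which $\theta$ has an isolated base point that does not survive deformation. The construction follows that of Raynaud [20] and its extension to semihomogeneous bundles (see Popa [19]), but uses a polarization not proportional to $\Theta$.

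Embed $C$ in $J$, write $\Theta$ also for its class, and identify $J$ with its dual. The number $\Delta=r(r-4)$ exceeds 1 and is congruent to 0 or 1 modulo 4. A very general point of the Humbert surface of invariant $\Delta$ is thus a Jacobian, and it carries a divisor class $\eta$ with $(\eta\cdot\Theta)^2-2\eta^2=\Delta$ [9, Chapter IX]. Take $C$ to be such a curve. Adding a multiple of $\Theta$ to $\eta$, we obtain a line bundle $\Lambda$ with
$$\Lambda\cdot\Theta=r,\qquad\Lambda^2=2r .$$
It is ample, and it is not numerically proportional to $\Theta$.

We use the following results of Mukai [14, §7], [15, §3]. The Fourier transform of $\Lambda^{-1}$ is a simple vector bundle $\mathcal A$ on $J$, placed in degree 2. It has Chern character $(r,c,1)$, where $c\cdot\Theta=r$ and $c^2=2r$. Its pull-back by a suitable isogeny is a sum of copies of one line bundle. Finally, $\operatorname{End}\mathcal A$ is a sum of distinct members of $\operatorname{Pic}^0J$.

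**(8.1) Lemma.** *The bundle $E=\mathcal A|_C$ is stable of rank and degree $r$, and $h^0(E\otimes P)=1$ for all $P\in\operatorname{Pic}^0C$. For every nonzero $v\in H^1(\operatorname{End}_0E)$, the cup product*
$$v:H^0(E\otimes P)\to H^1(E\otimes P)$$
*is nonzero for some $P$.*

*Proof.* On an étale Galois cover of $C$, the bundle $E$ becomes a sum of copies of one line bundle, so it is polystable. Restriction $\operatorname{Pic}^0J\to\operatorname{Pic}^0C$ is an isomorphism, so the description of $\operatorname{End}\mathcal A$ gives $h^0(\operatorname{End}E)=1$. Hence $E$ is stable.

Both $c$ and $r\Theta-c$ have positive square and positive degree, and so are ample. Pulling back by the isogeny, we see that $\mathcal A\otimes P$ has cohomology only in degree 0, and $\mathcal A(-C)\otimes P$ only in degree 2. Both have Euler characteristic 1. The restriction sequence then gives isomorphisms of one-dimensional spaces
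$$H^0(\mathcal A\otimes P)\cong H^0(E\otimes P),\qquad H^1(E\otimes P)\cong H^2(\mathcal A(-C)\otimes P).$$

The connecting map $\partial:H^1(\operatorname{End}E)\to\operatorname{Ext}^2(\mathcal A,\mathcal A(-C))$ has as kernel the image of $H^1(\operatorname{End}\mathcal A)=H^1(\mathcal O_J)$. This is the scalar part, so $\partial v\neq0$. The Fourier transform is an equivalence, and it takes $\mathcal A$ and $\mathcal A(-C)[2]$ to line bundles. It therefore takes $\partial v$ to a nonzero homomorphism between line bundles. The value of this homomorphism at $P$ is, up to sign, the cup product with $v$. $\square$

*Proof of* (1.3). Twist $E$ so that it lies in $M_r$. By (8.1) it has no theta divisor. For $\xi\in\operatorname{Pic}^1C$, let $\sigma_\xi\in H^0(\mathcal L)$ be the determinantal section, defined up to a scalar. Its derivative at $E$ is the cup product of (8.1). So differentiation at $E$ maps the $(N+1)$-dimensional space $H^0(\mathcal L)=H^0(r\Theta)^*$ onto $T_E^*M_r$, with one-dimensional kernel.

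Choose a general $D\in|r\Theta|$, and points $\xi_1,\dots,\xi_N\in D$ lying on no other member of $|r\Theta|$. The $\sigma_{\xi_i}$ span the hyperplane of $H^0(\mathcal L)$ corresponding to $D$. As $D$ is general, this hyperplane does not contain the kernel just mentioned. The system
$$\sigma_{\xi_1}=\dots=\sigma_{\xi_N}=0$$
therefore has $d_r(C)+1$ distinct nondegenerate stable solutions, namely the points of $\theta^{-1}(D)$ and $E$.

Deform $C$ over a disc to curves $C_t$ whose Jacobians have Picard number 1 for very general $t$, and deform the $\xi_i$ along with it. The stable loci of the moduli spaces form a smooth family, so all these solutions persist. Those coming from $\theta^{-1}(D)$ still have theta divisors. Let $E_t$ be the solution coming from $E$.

Suppose that $E_t$ has no theta divisor for a sequence of $t\ne0$ tending to 0. This is an analytic condition, so it then holds for all small $t$. By semicontinuity, $h^0(E_t\otimes\xi)=1$ for all such $t$ and all $\xi$. After a choice of Poincaré bundle, these spaces form a line bundle on the family of surfaces $\operatorname{Pic}^1C_t$. At $t=0$ it is the Fourier transform of $\mathcal A$, whose class is $-\Lambda$ modulo multiples of $\Theta$. Every $\operatorname{Pic}^1C_t$ thus has Picard number at least 2, a contradiction.

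So for small $t\neq0$, the theta map of $C_t$ is defined at $d_r(C)+1$ points of a single fiber, and is a local isomorphism at each of them. Hence $d_r(C_t)>d_r(C)$. $\square$
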